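\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,bm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bn}{\bm{n}}
\newcommand{\bg}{\bm{g}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bd}{\bm{d}}
\newcommand{\be}{\bm{e}}
\newcommand{\bP}{\bm{P}}
\newcommand{\bF}{\bm{F}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bz}{\bm{\zeta}}
\newcommand{\bnu}{\bm{\nu}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bs}{\bm{\sigma}}
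\newcommand{\cH}{\mathcal{H}}
\newcommand{\sg}{\widehat{\nabla}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Dislocations in an unknown stratified Earth]{Joint determination of an elastic dislocation and of a stratified Earth from one surface measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inverse problem for {\it elastic dislocations} when the medium around the fault is itself unknown. The Earth is an isotropic half space whose Lam\'e parameters are piecewise Lipschitz functions of depth, constant below some level. The number of layers, their positions and the profiles inside them are not given. We prove that the static displacement produced by one unknown dislocation, measured on an arbitrarily small open part of the surface, determines both Lam\'e parameters at all depths, up to a common constant factor. The fault is required to have an exposed corner in a dipping plane, at which an explicit generic condition holds. Away from the corner, the fault and the slip are arbitrary. For planar faults, and for piecewise linear graphs with piecewise constant or finite energy slip, the same measurement also determines the fault and a tangential slip on it. An example shows that some assumption on the source is necessary.
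\end{abstract}

\maketitle

\section{Introduction}

In this paper, we show that one static measurement at the surface of the Earth can identify both an elastic dislocation and the medium that contains it. A dislocation consists of a buried surface $S$, the {\it fault}, and of a jump $\bg$ of the displacement across it, the {\it slip}. It is the standard description of the permanent deformation left by an earthquake \cite{Okada}.

We take the Earth to be the half space $\RR^3_-=\{x_3<0\}$, with an isotropic elasticity tensor $\CC$ that is {\it stratified}: the Lam\'e parameters $\lambda$ and $\mu$ depend on $x_3$ only, and they may jump. If $\bn$ is the unit normal to $S$, the displacement $\bu$ solves
\begin{equation}\label{eq:P}
\begin{cases}
\dv(\CC\sg\bu)=\bm 0, & \text{in } \RR^3_-\setminus\overline S,\\
(\CC\sg\bu)\be_3=\bm 0, & \text{on } \{x_3=0\},\\
[\bu]_S=\bg,\\
[(\CC\sg\bu)\bn]_S=\bm 0 .
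\end{cases}
\end{equation}
The data are the values of $\bu$ on an open set $\Sigma\subset\{x_3=0\}$. In the usual inverse problem $\CC$ is given, and one looks for $S$ and $\bg$. Aspri, Beretta, Mazzucato and de Hoop \cite{ABMH} proved uniqueness for piecewise linear graphs and tangential slips in a known Lipschitz medium. Planar faults in a homogeneous half space were treated in \cite{VVI}, and known layered media in \cite{ABM}.

In applications $\CC$ is uncertain, and an error in $\CC$ can be absorbed by the slip. Savage \cite{Savage} showed that, in antiplane strain, the surface deformation due to a vertical fault in a layered Earth is reproduced exactly by a different slip in a homogeneous Earth. Hearn and B\"urgmann \cite{HB} found that depth-dependent rigidity changes the recovered seismic moment by up to forty percent. Algorithms that invert for the slip and the elastic moduli together are now being developed \cite{Puel}. This leads to the {\it joint inverse problem}: do the data determine $\CC$, $S$ and $\bg$ at the same time?

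Since $\bu$ is unchanged when $\CC$ is multiplied by a constant, the most one can hope for is to recover $\CC$ up to such a factor. Our main result, Theorem \ref{th:main}, gives this conclusion. We assume that the point of the fault that lies farthest in some horizontal direction is a corner of a dipping planar piece, near which the slip is tangential and has a non-zero leading term. Then $\bu|_\Sigma$ determines $\mu$ at every depth, including depths below the fault. Under an explicit generic condition at the corner, it determines $\lambda$ as well. For a rectangular corner the condition says that the slip is neither pure strike-slip nor pure dip-slip. The rest of the fault and of the slip is unrestricted. For planar faults, and for piecewise linear graphs with the slips specified in the theorem, $S$ and $\bg$ are also determined.

The closest earlier result is that of Diao, Liu and Meng \cite{DLM2}. They consider bounded layered solids with piecewise constant Lam\'e parameters, and use corner singularities to identify faults and interfaces from one measurement. To our knowledge, no previous theorem recovers the Lam\'e parameters, as unknown functions, from the static field of an unknown dislocation. General smooth Lam\'e parameters have recently been recovered from the full displacement-to-traction map \cite{OAI,DD}, and depth profiles are determined by suitable spectral data of the Rayleigh system \cite{BHN,dHI}. Both kinds of data correspond to infinitely many controlled loads. For evolution equations, a coefficient and an unknown initial state can be found from one passive measurement \cite{Fe,FK}. There the spectral parameter is dual to time. Here there is no time variable, and that role is played by the horizontal wavenumber.

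The proof starts from the following observation. For a fixed wavenumber $k$, the data can be continued analytically to complex horizontal wave vectors, and the corresponding exponentials concentrate at the corner. The corner then acts as a buried point source, whose unknown strength does not depend on $k$. The leading term of the toroidal (SH) part of the data gives $\mu$ by inverse spectral theory. Once $\mu$ is known, the same part of the data gives the slip near the corner, although $\lambda$ is still unknown. Three successive terms of the poloidal (P--SV) part then give complete Cauchy data at the depth of the corner, and these determine $\lambda$ above and below it.

Several ingredients come from earlier work. Probing a corner of a source with complex exponentials goes back to Ikehata \cite{Ikehata}; see also \cite{Blasten} and, for dislocations, \cite{DLM1}. The passage from a transmission response to a reflection response is Claerbout's idea \cite{Claerbout}, and we carry it out through resonances, as in \cite{Korotyaev}. Our uniqueness lemma for the P--SV system adapts the argument of Bennewitz \cite{Bennewitz}. We prove uniqueness only, and do not discuss stability.

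The plan is as follows. Section \ref{sec:notation} fixes the notation and states the classical theorems that we use. In Section \ref{sec:direct} we solve the direct problem and separate variables. Section \ref{sec:spectral} contains two one-dimensional uniqueness results. The main theorem is stated and proved in Section \ref{sec:inverse}, which ends with a counterexample and a discussion of the hypotheses. The lemma on the P--SV system is proved in the Appendix.

\section{Notation and Functional Setting}\label{sec:notation}

We keep the conventions of \cite{ABMH}. In particular, $\sg\bv$ is the symmetric gradient and $\CC$ always denotes an elasticity tensor. We write $\bx=(\bx',z)$, with $\bx'=(x_1,x_2)$ and $z=x_3$, and $\bs(\bv)=\CC\sg\bv$. The dot product is bilinear, also on complex vectors. A plane is {\it dipping} if it is neither horizontal nor vertical.

We let $\cH$ be the completion of $C_c^\infty(\overline{\RR^3_-};\RR^3)$ in the norm $\|\nabla\bv\|_{L^2}$. This is the weighted space $H^1_0(\RR^3_-)$ of \cite[Section 2]{ABMH}, on which Korn's inequality $\|\nabla\bv\|_{L^2}\le C\|\sg\bv\|_{L^2}$ holds.

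\subsubsection*{\bf Unique continuation}
Consider either a scalar equation $\dv(\mathbf A\nabla\omega)=0$, with $\mathbf A$ symmetric, uniformly elliptic and Lipschitz, or the isotropic Lam\'e system with Lipschitz, strongly convex coefficients. A weak solution in a connected open set that vanishes on a non-empty open subset vanishes identically; see \cite{GL} and \cite{LNW}, respectively.

The same is true if the coefficients jump across finitely many horizontal planes. Indeed, a solution that vanishes on one side of such a plane also solves the equation whose coefficients are extended from the other side by reflection. For the same reason, one may start from zero Cauchy data on an open part of $\{z=0\}$.

\subsubsection*{\bf Krein's theorem}
Let $\rho$ be a measurable function on $[0,\infty)$, bounded between positive constants, and let $y(k,\cdot)$ be a non-trivial decaying solution of $y''=k^2\rho\,y$. Then the function $k\mapsto-y(k,0)/y'(k,0)$, $k>0$, determines $\rho$ almost everywhere. This is a special case of Krein's uniqueness theorem for strings \cite{DM,KW}.

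\section{The direct problem in a stratified half space}\label{sec:direct}

\subsection{Assumptions on the medium and on the fault}

\begin{definition}
The tensor $\CC=\lambda\,\mathbf I\otimes\mathbf I+2\mu\,\mathbb I$ is {\it stratified} if $\lambda$ and $\mu$ depend only on $z$, if $\mu$ and $3\lambda+2\mu$ have positive lower bounds, and if there are finitely many horizontal planes, called {\it interfaces}, such that $\lambda$ and $\mu$ are Lipschitz in each of the resulting layers and constant in the deepest one.
\end{definition}

All tensors below are stratified. When two of them are compared, their interfaces are unrelated. A {\it fault} is a bounded, oriented Lipschitz surface $S$ with $\overline S\subset\RR^3_-$, and a {\it slip} is a field $\bg\in L^2(S)$. The jump is $[\bu]_S=\bu_+-\bu_-$, where $\bn$ points into the positive side. Reversing both $\bn$ and $\bg$ does not change the dislocation. We say that $\bg$ has {\it finite energy} if $S$ is contained in a complete Lipschitz graph on which $\bg$, extended by zero, is of class $H^{1/2}$.

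\subsection{Well-posedness}

A non-constant stratified tensor does not satisfy the decay condition imposed in \cite{ABMH}. We therefore repeat, in a form suited to our setting, the construction of very weak solutions by duality given there.

For $\bm f\in\cH'$, let $\bv_{\bm f}\in\cH$ be the Lax--Milgram solution of
\[
\mathcal A(\bv_{\bm f},\bm\varphi):=\int_{\RR^3_-}\CC\sg\bv_{\bm f}:\sg\bm\varphi\,d\bx=\langle\bm f,\bm\varphi\rangle,\qquad \bm\varphi\in\cH .
\]
Let $\mathcal F$ be the space of compactly supported fields $\bF\in L^2(\RR^3_-)$ all of whose horizontal derivatives are in $L^2$. Horizontal derivatives commute with the problem, so all horizontal derivatives of $\nabla\bv_{\bF}$ are in $L^2$. The equation, in the form
\[
\partial_3(\bs\be_3)=-\bF-\partial_1(\bs\be_1)-\partial_2(\bs\be_2),
\]
then shows that $\bs\be_3$, $\partial_1\bv_{\bF}$ and $\partial_2\bv_{\bF}$ belong to $H^1(dz;H^2(d\bx'))$. These fields are thus bounded and continuous, and they determine $\bs=\bs(\bv_{\bF})$ algebraically. Hence $\bs$ is continuous and $H^1$ in each layer. Since $\bn=\pm\be_3$ almost everywhere on the intersection of $S$ with an interface, $\bs\bn$ is defined almost everywhere on $S$. For $\bF$ supported in a fixed compact set,
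\begin{equation}\label{eq:sup1}
\|\bs(\bv_{\bF})\|_{L^\infty}\le C\|\bF\|_{L^2(dz;H^3(d\bx'))}.
\end{equation}
We define the solution of \eqref{eq:P} by
\begin{equation}\label{eq:dual}
\langle\bu,\bF\rangle=\int_S\bg\cdot\bs(\bv_{\bF})\bn\,dS,\qquad \bF\in\mathcal F .
\end{equation}

\begin{proposition}\label{prop:direct}
Formula \eqref{eq:dual} defines a unique $\bu$, locally in $L^2(dz;H^{-3}(d\bx'))$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Near every point of $\overline{\RR^3_-}\setminus\overline S$, the field $\bu$ is of class $H^1$ and is a weak solution of the first two lines of \eqref{eq:P}. If $\bv_{\bm t}$ is the response to a surface load $\bm t\in C_c^\infty(\RR^2)$, then
\begin{equation}\label{eq:recip}
\int_{\RR^2}\bu(\bx',0)\cdot\bm t\,d\bx'=\int_S\bg\cdot\bs(\bv_{\bm t})\bn\,dS .
\end{equation}
\item If $\bg$ has finite energy, then $\bu$ is the variational solution. It is locally $H^1$ on each side of the graph containing $S$, and it satisfies the transmission conditions. For a general slip, the same holds near each point of $S$ around which $\bg$ is of class $H^{1/2}$.
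\end{enumerate}
\end{proposition}

\begin{proof}
The first assertion follows from \eqref{eq:sup1}. Let $O$ be a small neighborhood of $\overline S$. If $\bm f\in\cH'$ vanishes in $O$, the argument leading to \eqref{eq:sup1}, localized by Caccioppoli's inequality, gives $\|\bs(\bv_{\bm f})\bn\|_{L^\infty(S)}\le C\|\bm f\|_{\cH'}$. By the Hahn--Banach theorem there is $\widetilde\bu\in\cH$ such that
\[
\langle\bm f,\widetilde\bu\rangle=\int_S\bg\cdot\bs(\bv_{\bm f})\bn\,dS
\]
for all such $\bm f$. Taking $\bm f\in\mathcal F$, we get $\bu=\widetilde\bu$ off $\overline O$. Taking $\bm f=\mathcal A(\bm\varphi,\cdot)$ with $\bm\varphi=\bm0$ in $O$, we get $\mathcal A(\bm\varphi,\widetilde\bu)=0$. Taking a surface load, we get \eqref{eq:recip}.

If $\bg$ has finite energy, it is the jump of a compactly supported field $\bm\ell$ that is $H^1$ on each side of the graph. The variational solution is $\bm\ell+\bv$, where $\bv\in\cH$ and $\mathcal A(\bv,\cdot)=-\mathcal A(\bm\ell,\cdot)$, the gradient of $\bm\ell$ being taken off the graph. Green's formula shows that it satisfies \eqref{eq:dual}. For the last statement, split $\bg$ with a cutoff function and apply (i) to the part that vanishes near the given point.
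\end{proof}

\subsection{Separation of variables}

We use the classical splitting into toroidal and poloidal fields (see e.g.\ \cite{Singh}). Let $k>0$, and let $\bz=(\zeta_1,\zeta_2)$ be a complex vector with $\bz\cdot\bz=-k^2$. The {\it SH field}
\[
\bv=\phi(z)\,e^{\bz\cdot\bx'}(\zeta_2,-\zeta_1,0)
\]
solves $\dv\bs(\bv)=\bm0$ if
\begin{equation}\label{eq:SH}
(\mu\phi')'=k^2\mu\phi ,
\end{equation}
and then $\bs(\bv)\be_3=\mu\phi'e^{\bz\cdot\bx'}(\zeta_2,-\zeta_1,0)$. The {\it P--SV field}
\[
\bv=e^{\bz\cdot\bx'}\big(U(z)\bz,\,W(z)\big)
\]
is a solution, with $\bs(\bv)\be_3=e^{\bz\cdot\bx'}(T\bz,N)$, if $\bY=(U,W,T,N)$ satisfies
\begin{equation}\label{eq:PSV}
U'=\frac T\mu-W,\qquad W'=k^2U+\vartheta,\qquad T'=2\mu k^2U-\lambda\vartheta,\qquad N'=k^2T,
\end{equation}
where $\vartheta=(N-2\mu k^2U)/(\lambda+2\mu)$. The profiles depend on $k$, but not otherwise on $\bz$. We note two consequences of \eqref{eq:PSV}. The first does not involve $\lambda$:
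\begin{equation}\label{eq:N}
N=2\mu k^2U+2\mu W'-T'.
\end{equation}
The second is the energy identity for real solutions:
\begin{equation}\label{eq:energy}
\begin{split}
(k^2UT+WN)'&=\lambda\vartheta^2+2\mu\,(k^4U^2+W'^2)+\frac{k^2T^2}{\mu}\\
&\ge c\,(k^4U^2+W'^2+k^2T^2).
\end{split}
\end{equation}

It is also convenient to set
\[
\beta=\frac1{2\mu},\qquad \gamma=\frac{4\mu(\lambda+\mu)}{\lambda+2\mu},
\]
\[
\Phi=-\frac N{k^2},\qquad \Theta=\beta N-k^2U,\qquad q=k^2(W-\beta T).
\]
Then $\Phi'=-T$, and inside each layer \eqref{eq:PSV} is equivalent to
\begin{equation}\label{eq:Airy}
\Phi''=k^2\Phi+\gamma\Theta,\qquad \Theta'=q-k^2\beta'\Phi,\qquad q'=k^2\Theta+k^2\beta'\Phi'.
\end{equation}
In the deepest layer, the solutions that decay as $z\to-\infty$ are spanned by
\begin{equation}\label{eq:Jost}
(\Phi,\Theta)=(e^{kz},0),\qquad (\Phi,\Theta)=\Big(\frac{\gamma z}{2k}e^{kz},\,e^{kz}\Big).
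\end{equation}
By \eqref{eq:energy}, there is exactly one decaying solution of \eqref{eq:PSV} with prescribed $(T,N)(0)$. Likewise there is exactly one decaying solution of \eqref{eq:SH} with $\mu\phi'(0)=1$. We denote it by $\phi(k,z)$; it is positive.

\begin{proposition}\label{prop:data}
Let $\bu_j$ be the displacement associated with $(\CC_j,S_j,\bg_j)$, $j=1,2$, and suppose that $\bu_1=\bu_2$ on a non-empty open set $\Sigma\subset\{z=0\}$. Let $k>0$ and $\bz\cdot\bz=-k^2$. Let $\bv_j$ be either the SH field with profile $\phi_j(k,\cdot)$, or the decaying P--SV field in the medium $\CC_j$ with a value of $(T,N)(0)$ that is independent of $j$. Then
\begin{equation}\label{eq:data}
\int_{S_1}\bg_1\cdot\bs_1(\bv_1)\bn\,dS=\int_{S_2}\bg_2\cdot\bs_2(\bv_2)\bn\,dS .
\end{equation}
\end{proposition}

\begin{proof}
Consider first one medium. For $\bxi\in\RR^2$ with $|\bxi|=k>0$ and a constant vector $\bm t$, let $\bv_{\bxi,\bm t}=\bm V(z)e^{i\bxi\cdot\bx'}$ be the decaying solution with surface traction $\bm t\,e^{i\bxi\cdot\bx'}$. Its energy per unit area below the level $z$ is $\mathcal E(z)=\bs\be_3\cdot\overline{\bv_{\bxi,\bm t}}$. Korn's inequality in the half space below that level, at the horizontal frequency $\bxi$, gives
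\[
k|\bm V(z)|^2+k^2\int_{-\infty}^z|\bm V|^2\le C\,\mathcal E(z).
\]
Hence $k\mathcal E\le C|\bs\be_3|^2\le C\mathcal E'$, and $k\mathcal E(z)\le C|\bm t|^2e^{ckz}$. The pair $(k\bm V,\bs\be_3)$ solves a first order system with coefficients $O(k)$. Its value at $z$ is therefore controlled by its mean square over $(z-1/k,z)$, which gives $|\bs|^2\le Ck\mathcal E(z)$. All constants are independent of $k$.

Define $\bm r(\bxi)$ by $\bm r(\bxi)\cdot\bm t=\int_S\bg\cdot\bs(\bv_{\bxi,\bm t})\bn\,dS$. It is continuous for $\bxi\neq\bm0$, and $|\bm r(\bxi)|\le Ce^{-c|\bxi|}$ because $S$ is buried. Decomposing the load in \eqref{eq:recip} by the Fourier transform, we obtain
\[
\bu(\bx',0)=(2\pi)^{-2}\int_{\RR^2}\bm r(\bxi)\,e^{-i\bxi\cdot\bx'}\,d\bxi .
\]
So the surface displacement is real analytic, and the hypothesis implies $\bm r_1=\bm r_2$. This is \eqref{eq:data} for $\bz=ik(\cos\theta,\sin\theta)$ with $\theta$ real. For fixed $k$ both sides are entire in $\theta$, and complex values of $\theta$ give all $\bz$ with $\bz\cdot\bz=-k^2$.
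\end{proof}

\section{Two inverse spectral results}\label{sec:spectral}

In this section we show that the medium is determined by the values of the separated solutions at a single depth.

\subsection{The shear modulus}

Let $\mu_\infty$ be the value of $\mu$ in the deepest layer. Let $\psi(k,z)$ be the solution of \eqref{eq:SH} that equals $e^{kz}$ there, and put $D(k)=\mu\psi'(k,0)$. Both functions are entire and of exponential type in $k$, and $\phi=\psi/D$.

\begin{lemma}\label{lem:D}
\begin{enumerate}[label=(\roman*)]
\item $D(0)=0$ and $D'(0)=\mu_\infty$, and $D$ has no other zero with $\re k\ge0$.
\item If $D(k)=0$, $k\ne0$ and $z_0<0$, then $\psi(k,z_0)\neq0$ and $\mu\psi'(k,z_0)\ne0$.
\item If $D_1$ and $D_2$, associated with $\mu_1$ and $\mu_2$, have the same zeros with the same multiplicities, then $\mu_2/\mu_1$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Constancy of the Wronskian gives
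\begin{equation}\label{eq:wr}
D(k)\psi(-k,0)-D(-k)\psi(k,0)=2k\mu_\infty ,
\end{equation}
and integration by parts gives
\begin{equation}\label{eq:green}
\big[\mu\psi'\overline\psi\,\big]_{z_0}^0=\int_{z_0}^0\mu\,\big(|\psi'|^2+k^2|\psi|^2\big)\,dz .
\end{equation}

(i) Since $\psi(0,\cdot)=1$, we have $D(0)=0$, and \eqref{eq:wr} yields $D'(0)=\mu_\infty$. For $\re k>0$, use \eqref{eq:green} with $z_0=-\infty$. For imaginary $k\ne0$, use \eqref{eq:wr} and $D(-k)=\overline{D(k)}$.

(ii) Otherwise the left side of \eqref{eq:green} vanishes. Then $k^2$ is real and non-positive, contrary to (i).

(iii) Rescale $\mu_2$ so that the two values of $\mu_\infty$ agree. By Hadamard's theorem and (i), $D_2=e^{ak}D_1$ for some $a$. Hence $D(k)D(-k)$ is the same for both media. Put $m_j(k)=\psi_j(k,0)/D_j(k)$. By \eqref{eq:wr},
\[
m_j(-k)-m_j(k)=\frac{2k\mu_\infty}{D_j(k)D_j(-k)} ,
\]
so $m_1-m_2$ is even. In $\re k\ge0$ it has at most a simple pole at the origin, and so it is entire. Being a quotient of entire functions of exponential type, it is of exponential type.

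On the rays $\arg k=\pm\pi/4$, formula \eqref{eq:green} with $z_0=-\infty$ gives
\[
|D(k)\psi(k,0)|\ge c\,\big(\|\psi'\|_{L^2}^2+|k|^2\|\psi\|^2_{L^2}\big)\ge c\,|k|\,|\psi(k,0)|^2 ,
\]
that is, $|m_j(k)|\le C/|k|$. By evenness and the Phragm\'en--Lindel\"of theorem, $m_1=m_2$.

In the variable $s=\int_z^0\mu^{-1}$, equation \eqref{eq:SH} becomes $y_{ss}=k^2\mu^2y$, and $m=-y/y_s$ at $s=0$. By Krein's theorem, $m$ determines $\mu$ as a function of $s$. It then determines $z=-\int_0^s\mu$, so $\mu_1=\mu_2$.
\end{proof}

\begin{corollary}\label{cor:mu}
Suppose that $\phi_1(k,z_1)=A\,\phi_2(k,z_2)$ for all $k>0$, where $z_1,z_2<0$ and $A$ is a constant. Then $\mu_2/\mu_1$ is constant and $z_1=z_2$.
\end{corollary}

\begin{proof}
The identity extends to complex $k$. By Lemma \ref{lem:D} (ii), and since $\psi_j(0,\cdot)=1$, the poles of $\phi_j(\cdot,z_j)$ are exactly the zeros of $D_j$, with multiplicity. Part (iii) gives the first assertion. Thus $\psi_1=\psi_2=\psi$, and $\psi(k,z_1)/\psi(k,z_2)$ is independent of $k$. It equals $1$ at $k=0$. For $k>0$ the function $\psi(k,\cdot)$ is strictly increasing, so $z_1=z_2$.
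\end{proof}

\subsection{The second Lam\'e parameter}

The next lemma is proved in Appendix \ref{app:local}.

\begin{lemma}\label{lem:local}
Let $J$ be a bounded interval with endpoint $z_*$. Let $\mu$ be Lipschitz on $J$, and let $\lambda_1,\lambda_2$ be bounded, with $\mu$ and $3\lambda_j+2\mu$ bounded away from zero. Suppose that for each $k\ge1$ there is a two-dimensional space $\mathcal L(k)\subset\RR^4$ with the following property. For $\bY_*\in\mathcal L(k)$, the solutions $\bY_j$ of \eqref{eq:PSV} with $\lambda=\lambda_j$ and $\bY_j(z_*)=\bY_*$ satisfy
\begin{equation}\label{eq:poly}
\sup_J|\bY_j|\le Ck^2|\bY_*|,\qquad j=1,2,
\end{equation}
with $C$ independent of $k$. Then $\lambda_1=\lambda_2$ almost everywhere on a subinterval of $J$ with endpoint $z_*$.
\end{lemma}

\begin{proposition}\label{prop:lambda}
Let $\mu_1=\mu_2$ and $z_0<0$. Suppose that, for every $k>0$ and every real value of $(T,N)(0)$, the decaying solutions of \eqref{eq:PSV} in the two media satisfy $\bY_1(z_0)=\bY_2(z_0)$. Then $\lambda_1=\lambda_2$.
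\end{proposition}

\begin{proof}
Let $k\geq1$. For a decaying solution, we integrate \eqref{eq:energy} over $(-\infty,z_*)$. For a solution with $(T,N)(0)=(0,0)$, we integrate it over $(z_*,0)$. In both cases $k^2U$, $W'$ and $kT$ are bounded in $L^2$ by $Ck|\bY(z_*)|$. By \eqref{eq:PSV}, estimate \eqref{eq:poly} then holds on bounded intervals below $z_*$ in the first case, and above $z_*$ in the second.

Let $z_*$ be the infimum of those $z\le z_0$ for which $\lambda_1=\lambda_2$ almost everywhere on $(z,z_0)$. If $z_*$ is finite, the decaying solutions of the two systems have the same Cauchy data at $z_*$. Lemma \ref{lem:local}, applied just below $z_*$, gives a contradiction. Hence $\lambda_1=\lambda_2$ below $z_0$.

Let $\mathbf G_j(k)$ be the $2\times4$ matrix that maps $\bY(z_0)$ to $(T,N)(0)$ in the medium $j$. It is an entire function of $k^2$. For $k>0$, the matrix $\mathbf G_1(k)-\mathbf G_2(k)$ annihilates the Cauchy data at $z_0$ of the two solutions \eqref{eq:Jost}. These data are holomorphic in $k\neq0$, so the same is true with $-k$ in place of $k$. The four solutions obtained from $k$ and $-k$ are linearly independent. Therefore $\mathbf G_1=\mathbf G_2$.

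It follows that the solutions with $(T,N)(0)=(0,0)$ have the same two-dimensional space of Cauchy data at $z_0$ in both media. We now repeat the previous argument upward from $z_0$, and obtain $\lambda_1=\lambda_2$ on $(z_0,0)$.
\end{proof}

\section{The joint inverse problem: a uniqueness result}\label{sec:inverse}

We now address the following question:\\
{\it given $\bu$ on an open set $\Sigma\subset\{z=0\}$, determine the stratified tensor $\CC$, the fault $S$ and the slip $\bg$.}

Our hypotheses for the recovery of $\CC$ concern a single point of the fault. Let $\bnu\in\RR^2$ be a unit vector.

\begin{definition}\label{def:corner}
The triple $(\CC,S,\bg)$ has a {\it leading corner} at $\bP=(\bP',z_0)$ in the direction $\bnu$ if the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\bP$ is the only maximum point of $\bx'\cdot\bnu$ on $\overline S$, and it does not lie on an interface.
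\item Near $\bP$, the fault coincides with a sector $\{\bP+s_1\bd_1+s_2\bd_2: s_1,s_2>0\}$ of a dipping plane.
\item On this sector $\bg$ is tangential, and
\[
\bg=s_1^{\alpha_1}s_2^{\alpha_2}\big(\bg^0+o(1)\big)\qquad\text{as }\bx\to\bP,
\]
with $\alpha_1,\alpha_2\ge0$ and a constant vector $\bg^0\ne\bm0$.
\end{enumerate}
\end{definition}

The case $\alpha_1=\alpha_2=0$ covers slips that are continuous and non-zero at the corner. Positive exponents cover slips that taper off at the edges. The exponents need not be known.

On a dipping plane we always orient $\bn$ upward. We use {\it adapted coordinates}, obtained by a horizontal rigid motion, in which the plane is $z=z_0+px_1$ with $p>0$. At a leading corner we also arrange that $\bP'=\bm0$. In such coordinates
\begin{equation}\label{eq:adapted}
\bn\,dS=(-p,0,1)\,d\bx',\qquad \bg=(a,b,pa),\qquad \bg^0=(a_0,b_0,pa_0).
\end{equation}
For a non-zero tangent vector $\bm y$, let $\kappa(\bm y)=y_1/(y_1+iy_2)$. We set
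\[
\kappa_0=\kappa(\bg^0),\qquad h_1=\sum_{l=1}^2(\alpha_l+1)\kappa(\bd_l),\qquad h_2=h_1^2+\sum_{l=1}^2(\alpha_l+1)\kappa(\bd_l)^2 .
\]

\begin{definition}\label{def:oblique}
A leading corner is {\it oblique} if $\bg^0\cdot\bd_1\ne0$, $\bg^0\cdot\bd_2\neq0$, and each of the two pairs of complex numbers
\begin{equation}\label{eq:pairs}
\big(h_1,\ 1-p^2\kappa_0\big),\qquad \big(p^2h_2+2\kappa_0,\ h_1(1-p^2\kappa_0)-2\kappa_0\big)
\end{equation}
is linearly independent over $\RR$.
\end{definition}

\begin{remark}\label{rem:rect}
Consider a rectangular corner, with one edge along the strike and one along the dip. The numbers $\kappa(\bd_l)$ are $0$ and $1$, so $h_1,h_2>0$. The determinants of the two pairs \eqref{eq:pairs} are
\[
-p^2h_1\im\kappa_0\qquad\text{and}\qquad-\big(2h_1+p^2h_2(p^2h_1+2)\big)\im\kappa_0 .
\]
Hence the corner is oblique exactly when $a_0b_0\ne0$, that is, when the slip is neither pure strike-slip nor pure dip-slip. In general, the four conditions of Definition \ref{def:oblique} ask that real analytic functions of $p$ and of the directions of $\bd_1,\bd_2,\bg^0$ do not vanish. By the computation above, none of these functions is identically zero. So almost every corner is oblique.
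\end{remark}

A {\it piecewise linear graph} in a direction $\be$ is a fault made of finitely many plane polygons and contained in the graph, along $\be$, of a piecewise linear function. We can now state our main result.

\begin{theorem}\label{th:main}
For $j=1,2$, let $\CC_j$ be a stratified tensor, and let $(\CC_j,S_j,\bg_j)$ have a leading corner at $\bP_j$ in the same direction $\bnu$. Suppose that the corresponding displacements agree on a non-empty open set $\Sigma\subset\{z=0\}$. Then the following hold.
\begin{enumerate}[label=(\alph*)]
\item $\bP_1=\bP_2$, and $\mu_2=c\mu_1$ on $(-\infty,0)$ for some constant $c>0$.
\item If one of the two corners is oblique, then also $\lambda_2=c\lambda_1$ on $(-\infty,0)$.
\item Let the slips be tangential, with $\operatorname{supp}\bg_j=\overline S_j$. Then $\overline S_1=\overline S_2$ and, with matching orientations, $\bg_1=\bg_2$ in each of the following cases:
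\begin{enumerate}[label=(\roman*)]
\item each fault is contained in a plane;
\item one of the corners is oblique, the faults are piecewise linear graphs in the same direction, and either both slips have finite energy or both are constant on each face.
\end{enumerate}
\end{enumerate}
\end{theorem}

If $\mu$ is known at one depth, then $c=1$. Two planar polygonal faults whose vertices avoid the interfaces, with tangential slips that are continuous and non-zero at the vertices, have leading corners in all but finitely many directions. In particular, the theorem applies to Okada's rectangles \cite{Okada} with oblique slip, in a half space with an unknown number of unknown layers.

We need three auxiliary results. For fixed $k>0$ and large $\tau$, we choose
\begin{equation}\label{eq:zeta}
\bz=\tau\bnu+i\sqrt{\tau^2+k^2}\;\bnu^\perp=\tau\bz^0+O(1/\tau),\qquad \bz^0=\bnu+i\bnu^\perp ,
\end{equation}
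where $\bnu^\perp=(-\nu_2,\nu_1)$. Then $\bz\cdot\bz=-k^2$, and $\bz^0=\varsigma\,(1,i)$ with $|\varsigma|=1$.

\begin{lemma}\label{lem:corner}
In adapted coordinates at a leading corner, let $K$ be the horizontal projection of the part of the sector in a small ball about $\bP$, and let $\alpha=\alpha_1+\alpha_2$. If $l\in\{0,1,2\}$ and $f(\bx')=f_0x_1^l+o(|\bx'|^l)$ is bounded on $K$, then
\[
\lim_{\tau\to\infty}\tau^{\alpha+2+l}\int_Ks_1^{\alpha_1}s_2^{\alpha_2}f\,e^{\bz\cdot\bx'}\,d\bx'=f_0I_l ,
\]
where the numbers $I_l$ do not depend on $k$ and satisfy
\[
I_0\neq0,\qquad \varsigma I_1=-h_1I_0,\qquad \varsigma^2I_2=h_2I_0 .
\]
\end{lemma}

\begin{proof}
We have $\re\bz=\tau\bnu$ and $\bnu\cdot\bd_j'<0$. After rescaling by $\tau$, dominated convergence gives the limit, with $I_l$ the integral of $s_1^{\alpha_1}s_2^{\alpha_2}x_1^l\,e^{\bz^0\cdot\bx'}$ over the whole projected sector. In the variables $s_1,s_2$,
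\[
I_0=|\det(\bd_1',\bd_2')|\prod_{j=1}^2\Gamma(\alpha_j+1)\,(-\bz^0\cdot\bd_j')^{-\alpha_j-1}.
\]
The integrals $I_1$ and $I_2$ are the first two derivatives of this expression with respect to $\zeta^0_1$. The stated formulas follow from $\varsigma\,(\bd_j)_1/(\bz^0\cdot\bd_j')=\kappa(\bd_j)$.
\end{proof}

For a scalar function $\chi$, let $\bv_\chi=(\partial_2\chi,-\partial_1\chi,0)$. This field is divergence free, so its stress does not involve $\lambda$. On a dipping plane, with the notation \eqref{eq:adapted} and with subscripts for derivatives,
\begin{equation}\label{eq:SHtraction}
\bg\cdot\bs(\bv_\chi)\bn\,dS=\mu\Big\{a\big[(1-p^2)\chi_{23}-2p\chi_{12}\big]+b\big[p(\chi_{11}-\chi_{22})-\chi_{13}\big]\Big\}d\bx' .
\end{equation}
We denote by $G$ the unbounded component of $\RR^3_-\setminus(\overline S_1\cup\overline S_2)$. It is adjacent to the whole surface $\{z=0\}$. In the next lemma, $\lambda_1$ and $\lambda_2$ may differ.

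\begin{lemma}\label{lem:plane}
Let $\mu_1=\mu_2=\mu$ and $\bu_1=\bu_2$ on $\Sigma$. Let $B\subset\RR^3_-$ be a ball that meets no interface, and let $\Pi$ be a dipping plane with $B\setminus\Pi\subset G$. Assume that the slips are tangential in $B$. Extend them by zero to $\Pi\cap B$, and write $\bg_1-\bg_2=(a,b,pa)$. Then, as distributions of $\bx'$ on $\Pi\cap B$,
\begin{equation}\label{eq:system}
\partial_1b=(1+p^2)\,\partial_2a,\qquad \partial_2\big(\partial_1(\mu a)+\partial_2(\mu b)\big)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\bw=\bu_1-\bu_2$, $\omega=\partial_2w_1-\partial_1w_2$, and $L\chi=\dv(\mu\nabla\chi)$. Away from the faults, horizontal derivatives of $\bu_j$ are locally $H^1$. Testing the weak equations with $\bv_\chi$ and integrating by parts in $\bx'$, we find that $L\omega=0$ in $G$, with zero conormal derivative at the surface. Since $\omega=0$ on $\Sigma$, unique continuation gives $\omega=0$ in $G$.

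For $\chi\in C_c^\infty(B)$ we have $\dv\bs_j(\bv_\chi)=\bv_{L\chi}\in\mathcal F$. By \eqref{eq:dual}, $\langle\omega,L\chi\rangle$ equals the integral of \eqref{eq:SHtraction} over $\Pi$. We pass to the coordinates $(y,x_2,z)$, where $y=x_1-(z-z_0)/p$. Then $\partial_1=\partial_y$, $\partial_3=\partial_z-p^{-1}\partial_y$, and
\[
L\chi=(1+p^{-2})\mu\chi_{yy}+\mu\chi_{22}+(\mu\chi_z)_z-p^{-1}(\mu\chi_y)_z-p^{-1}\mu\chi_{yz}.
\]
Define $\widetilde\omega$ by $\langle\widetilde\omega,\Psi\rangle=\langle\omega,\Psi\rangle-\int_\Pi pb\,\Psi\,d\bx'$. The terms containing $\chi_{yy}$ cancel, and we obtain
\begin{multline}\label{eq:tilde}
\langle\widetilde\omega,L\chi\rangle=\int_\Pi\Big\{\mu a\big[(1-p^2)\chi_{2z}-(p+p^{-1})\chi_{2y}\big]\\
+b\big[(\mu\chi_y)_z-p(\mu\chi_z)_z-2p\mu\chi_{22}\big]\Big\}\,d\bx' .
\end{multline}

In $B$, the distribution $\widetilde\omega$ is supported in $\{y=0\}$ and is locally in $L^2(dz;H^{-4}(d\bx'))$. Hence $y^l\widetilde\omega=0$ for large $l$. Suppose that $y^{l+1}\widetilde\omega=0$ for some $l\ge0$, and take $\chi=y^{l+2}\Psi$ with $\Psi\in C_c^\infty(B)$. The right side of \eqref{eq:tilde} vanishes. Moreover
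\[
L\chi=(l+2)(l+1)(1+p^{-2})\mu\,y^l\Psi+y^{l+1}\Psi_1,
\]
with $\Psi_1$ bounded in $z$ and smooth in $\bx'$. Thus $y^l\widetilde\omega=0$. By descending induction $\widetilde\omega=0$, so the right side of \eqref{eq:tilde} vanishes for every $\chi$.

Let $\varphi(x_2,z)$ be a test function on $\Pi\cap B$. Taking $\chi=y\varphi$ near $\Pi$, we get
\begin{equation}\label{eq:first}
\int_\Pi b\,(\mu\varphi)_z\,d\bx'=(p+p^{-1})\int_\Pi a\,(\mu\varphi)_2\,d\bx' .
\end{equation}
By approximation this holds for Lipschitz $\varphi$, so $\mu\varphi$ may be any test function. Along $\Pi$ we have $\partial_1=p\,\partial_z$, and the first equation in \eqref{eq:system} follows. Next take $\chi=\varphi$ near $\Pi$, and use \eqref{eq:first} with $\varphi_z$ in place of $\varphi$. This gives $\int_\Pi\mu\,(pa\varphi_{2z}+b\varphi_{22})\,d\bx'=0$, which is the second equation.
\end{proof}

\begin{lemma}\label{lem:ucplane}
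Let $a,b\in L^2_{\rm loc}$ solve \eqref{eq:system} in a convex open subset $O$ of $\Pi$ that lies in one layer. Suppose that every horizontal chord of $O$ contains a point near which $a=b=0$. Then $a=b=0$ in $O$.
\end{lemma}

\begin{proof}
The distribution $\partial_1(\mu a)+\partial_2(\mu b)$ is independent of $x_2$, and it vanishes near a point of every chord. Hence it is zero. By the first equation, $((1+p^2)a,b)=\nabla\varphi$ for some $\varphi\in H^1_{\rm loc}(O)$. Then
\[
(1+p^2)^{-1}\partial_1(\mu\,\partial_1\varphi)+\partial_2(\mu\,\partial_2\varphi)=0 .
\]
Since $\varphi$ is constant on an open set, it is constant in $O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We use \eqref{eq:data} with $\bz$ given by \eqref{eq:zeta}. The part of $S_j$ outside a small ball about $\bP_j$ contributes $O(e^{-\eta\tau})\,|e^{\bz\cdot\bP_j'}|$ for some $\eta>0$, by Definition \ref{def:corner} (i).

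\subsubsection*{First step: the shear modulus}
The SH field is $\bv_\chi$ with $\chi=\phi_j(k,z)e^{\bz\cdot\bx'}$. In adapted coordinates, the terms of order $\tau^2$ in the braces of \eqref{eq:SHtraction} add up to $-2ip\varsigma^2\tau^2(a+ib)\chi$. Write $\bP_j=(\bP_j',z_j)$, and let $\alpha^{(j)}$ be the sum of the two exponents at $\bP_j$. Lemma \ref{lem:corner} gives, in the original coordinates,
\[
\int_{S_j}\bg_j\cdot\bs_j(\bv_j)\bn\,dS=e^{\tau\bz^0\cdot\bP_j'}\,\tau^{-\alpha^{(j)}}\big(A_j\,\phi_j(k,z_j)+o(1)\big).
\]
Here $A_j$ is the value of $-2ip\varsigma^2(a_0+ib_0)\mu I_0$ at the $j$-th corner. It is non-zero and independent of $k$.

Since $\phi_j>0$, identity \eqref{eq:data} shows that $e^{\tau\bz^0\cdot(\bP_1'-\bP_2')}\tau^{\alpha^{(2)}-\alpha^{(1)}}$ has a finite non-zero limit. This forces $\bz^0\cdot(\bP_1'-\bP_2')=0$ and $\alpha^{(1)}=\alpha^{(2)}$. Therefore $\bP_1'=\bP_2'$, and
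\[
A_1\phi_1(k,z_1)=A_2\phi_2(k,z_2)\qquad\text{for all }k>0 .
\]
Corollary \ref{cor:mu} proves (a). From now on we rescale $\CC_2$ so that $\mu_1=\mu_2=\mu$, and we write $\bP=(\bP',z_0)$ for the common corner.

\subsubsection*{Second step: the slip near the corner}
Assume that the corner of $S_1$ is oblique. Let $\Pi_1,\Pi_2$ be the planes of the two sectors, and let $B$ be a small ball about $\bP$. The sectors cut out on $\partial B$ two arcs of great circles, each shorter than a half circle, and two such arcs do not separate the sphere. So $B\setminus(\overline S_1\cup\overline S_2)$ is connected. It contains points with $\bx'\cdot\bnu>\bP'\cdot\bnu$, and hence it lies in $G$.

Suppose that $\Pi_1\ne\Pi_2$. Then one edge of the first sector, say $\{s_2=0\}$, is not contained in $\Pi_2$. Near a point of this edge close to $\bP$, Lemma \ref{lem:plane} applies with $\bg_2=\bm0$. The first equation in \eqref{eq:system} says that the form $\bg_1\cdot d\bx$ is closed on $\Pi_1$, that is,
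\[
\partial_{s_2}(\bg_1\cdot\bd_1)=\partial_{s_1}(\bg_1\cdot\bd_2).
\]
We test this equation with $\varphi(s_1)\Psi(s_2/\varepsilon)$. Here $\varphi\ge0$ is a fixed bump function, and $\Psi$ is a cutoff that equals $1$ near $0$ and is non-increasing on $[0,\infty)$. Since $\bg^0\cdot\bd_1\ne0$, the left side has absolute value at least $c\,\varepsilon^{\alpha_2}$. The right side is $O(\varepsilon^{\alpha_2+1})$. This is a contradiction.

Thus $\Pi_1=\Pi_2$, and $\bg_1-\bg_2$ solves \eqref{eq:system} near $\bP$. Use adapted coordinates, and fix a small $\delta>0$. One of the points $\bx'=(0,\pm\delta)$ satisfies $\bx'\cdot\bnu\ge0$, so it lies outside the projections of both closed sectors. Lemma \ref{lem:ucplane} then applies in the rectangle $|x_1|<\delta'$, $|x_2|<2\delta$, if $\delta'$ is small enough. We conclude that the two dislocations coincide near $\bP$.

\subsubsection*{Third step: the parameter $\lambda$}
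Fix $k>0$ and a real value of $(T,N)(0)$. Let $\bY_1,\bY_2$ be the decaying solutions of \eqref{eq:PSV} in the two media, and write
\[
\bY_1-\bY_2=(U,W,T,N),\qquad Q=U'+W=T/\mu .
\]
The functions $U,W,T,N$ are real, and they are $C^1$ near $z_0$. For a tangential slip we have $\bg\cdot\bs_j(\bv_j)\bn=2\mu\,\bg\cdot(\sg\bv_j)\bn$. By the second step and \eqref{eq:data}, the integral
\[
\mathcal I(\tau)=\int_K\mu\,\Big\{(a\zeta_1+b\zeta_2)(Q-2p\zeta_1U)-p^2a\zeta_1Q+2paW'\Big\}\,e^{\bz\cdot\bx'}\,d\bx'
\]
is $O(e^{-\eta\tau})$. Here $(a,b,pa)$ is the common slip, and the profiles are evaluated at $z=z_0+px_1$. Put $M=\mu(z_0)(a_0+ib_0)I_0\ne0$, and note that $a_0=\kappa_0(a_0+ib_0)$. We apply Lemma \ref{lem:corner} three times.

First, $\tau^\alpha\mathcal I(\tau)\to-2p\varsigma^2M\,U(z_0)$. Hence $U(z_0)=0$.

Next, $U=U'(z_0)\,px_1+o(|x_1|)$, so that
\[
\tau^{\alpha+1}\mathcal I(\tau)\to\varsigma M\,\big[2p^2h_1\,U'(z_0)+(1-p^2\kappa_0)\,Q(z_0)\big].
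\]
The first pair in \eqref{eq:pairs} is independent over $\RR$. Therefore $U'(z_0)=Q(z_0)=0$, and so $W(z_0)=T(z_0)=0$.

Finally, put $Q_1=T'(z_0)/\mu(z_0)$ and $U_2=Q_1-W'(z_0)$. Then
\[
Q=Q_1\,px_1+o(|x_1|),\qquad U=\tfrac12U_2\,p^2x_1^2+o(x_1^2),
\]
and we find
\[
\tau^{\alpha+2}\mathcal I(\tau)\to-pM\,\Big[(p^2h_2+2\kappa_0)\,U_2+\big(h_1(1-p^2\kappa_0)-2\kappa_0\big)\,Q_1\Big].
\]
The second pair in \eqref{eq:pairs} is also independent, so $U_2=Q_1=0$. Thus $W'(z_0)=T'(z_0)=0$. Relation \eqref{eq:N} holds for the difference $\bY_1-\bY_2$, and it gives $N(z_0)=0$.

We have shown that $\bY_1(z_0)=\bY_2(z_0)$. Proposition \ref{prop:lambda} now proves (b).

\subsubsection*{Fourth step: the fault and the slip}
Consider case (i), where $S_j\subset\Pi_j$. Only the first step is used here. Every point off the two planes lies on a line parallel to both of them, and hence belongs to $G$.

If $\Pi_1\neq\Pi_2$, remove $\Pi_2$ and the interfaces from $\Pi_1\cap\RR^3_-$. Each remaining component is convex, and its horizontal chords are unbounded. Lemmas \ref{lem:plane} and \ref{lem:ucplane} then give $\bg_1=\bm0$, which is false. So $\Pi_1=\Pi_2$. The same lemmas, applied in each layer, give $\bg_1=\bg_2$. The assumption on the supports gives $\overline S_1=\overline S_2$.

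In case (ii) we know that $\CC_1=\CC_2$, and we argue along the lines of \cite[Section 5]{ABMH}. Let $\be$ be the direction of the graphs, and orient both faults so that $\bn\cdot\be>0$. By unique continuation, $\bw=\bu_1-\bu_2$ vanishes in $G$.

Let $\Omega$ be another component of $\RR^3_-\setminus(\overline S_1\cup\overline S_2)$. From each point of $\Omega$, one of the rays in the directions $\pm\be$ meets $\overline S_1$ and the other meets $\overline S_2$. Beyond these points the rays meet no fault. Thus $\Omega$ is a bounded polyhedral domain between the two graphs. Near any point of $\partial\Omega$ outside finitely many segments, only one fault is present, and $G$ lies on its other side. By Proposition \ref{prop:direct} (ii), the traction of $\bw|_\Omega$ vanishes there, and its trace is $\pm\bg_j$.

We claim that $\bw|_\Omega$ is an infinitesimal rigid motion. If the slips are constant on each face, then $\bw|_\Omega$ has the Cauchy data of a constant field on a face, and it is constant by unique continuation. Suppose instead that they have finite energy. The field $\bs(\bw)1_\Omega\in L^2$ is divergence free off finitely many segments. Segments have zero $H^1$ capacity, so it is divergence free in $\RR^3$. Since $\Omega$ lies on one side of each graph, $\bw|_\Omega$ is the restriction of a field in $H^1(\RR^3)$. Testing with this field gives $\sg\bw=\mathbf 0$ in $\Omega$, which proves the claim.

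This rigid motion is tangent to every face of $\Omega$. At an extreme point of the convex hull of $\Omega$, the normals of the adjacent faces span $\RR^3$, so the motion vanishes there. The extreme points are not coplanar, and hence $\bw=\bm0$ in $\Omega$.

Consequently $\bw=\bm0$ off the faults. The jump conditions give $\bg_1=\bm0$ on $S_1\setminus\overline S_2$, $\bg_2=\bm0$ on $S_2\setminus\overline S_1$, and $\bg_1=\bg_2$ on $S_1\cap S_2$, almost everywhere. The assumption on the supports completes the proof.
\end{proof}

For the shear modulus, the corner can be replaced by a genericity condition on the slip. The fault may then be curved, vertical or horizontal.

\begin{proposition}\label{prop:generic}
To each stratified shear modulus $\mu$ and each fault $S$ there corresponds a countable union $\mathcal N(\mu,S)$ of proper closed subspaces of the tangential fields in $L^2(S)$, with the following property. If $\bg_j\notin\mathcal N(\mu_j,S_j)$ are tangential slips and $\bu_1=\bu_2$ on $\Sigma$, then $\mu_2/\mu_1$ is constant.
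\end{proposition}

\begin{proof}
Let $\Lambda(k,\theta)=\int_S\bg\cdot\bs(\bv_\chi)\bn\,dS$, where $\chi=\psi(k,z)e^{\bz\cdot\bx'}$ and $\bz=ik(\cos\theta,\sin\theta)$. This function is entire in $k$. Let $\mathcal N(\mu,S)$ be the union, over the zeros $k\neq0$ of $D$, of the closed subspaces $\{\bg:\Lambda(k,\cdot)\equiv0\}$. By \eqref{eq:data}, $\Lambda_1/D_1=\Lambda_2/D_2$. If $\bg_j\notin\mathcal N(\mu_j,S_j)$ for $j=1,2$, then $D_1$ and $D_2$ have the same zeros with multiplicity, and Lemma \ref{lem:D} (iii) applies.

It remains to check that each subspace is proper. For this it suffices that, at almost every point of $S$, the traction $\bs(\bv_\chi)\bn$ has a non-zero tangential part for some $\theta$. Where $\bn=\pm\be_3$, the traction is a non-zero multiple of $\mu\psi'(k,z)(\zeta_2,-\zeta_1,0)$. Elsewhere, $e^{-\bz\cdot\bx'}\bs(\bv_\chi)\bn$ is a trigonometric polynomial in $\theta$. Its coefficient of $e^{-2i\theta}$ is a non-zero multiple of $\psi(k,z)(n_1+in_2)(1,i,0)$, and $(1,i,0)$ is not parallel to $\bn$. In both cases Lemma \ref{lem:D} (ii) gives the conclusion.
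\end{proof}

\begin{remark}\label{rem:counter}
Without an assumption on the source, neither the medium nor the fault is determined. The following is a three-dimensional analogue of the image construction in \cite{Savage}. Let $\mu_1=1$. Let $\mu_2=\mu_0\neq1$ for $-H<z<0$, and $\mu_2=1$ below. The parameters $\lambda_1,\lambda_2$ are arbitrary. Take $\bg=(\partial_2\varphi,-\partial_1\varphi,0)$, where $\varphi(\bx')\not\equiv0$ is smooth and compactly supported.

On a horizontal fault at the level $z$, this slip annihilates every P--SV field, and it sees an SH field only through the factor $\mu\phi'(k,z)$. For $z<-H$,
\[
\mu_1\phi_1'(k,z)=e^{kz},\qquad \mu_2\phi_2'(k,z)=\frac{2e^{kz}}{(1+\mu_0)+(1-\mu_0)e^{-2kH}} .
\]
Place the slip $\bg$ at a level $z_0<-H$ in the first medium. In the second, place $\frac12(1+\mu_0)\bg$ at the level $z_0$ and $\frac12(1-\mu_0)\bg$ at the level $z_0-2H$. The two configurations have the same function $\bm r$ in the proof of Proposition \ref{prop:data}. They therefore produce the same displacement on the whole surface.
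\end{remark}

\begin{remark}
We do not know whether obliqueness is necessary in Theorem \ref{th:main} (b). For a rectangular fault with pure strike-slip or pure dip-slip, parts (a) and (c)(i) determine $\mu$, $S$ and $\bg$, but our argument leaves $\lambda$ undecided.
\end{remark}

\appendix

\section{Local uniqueness for the P--SV system}\label{app:local}

Here we prove Lemma \ref{lem:local}. As in \cite{Bennewitz}, we show that a quotient of two transfer matrices is a bounded entire function of the spectral parameter.

System \eqref{eq:PSV} is invariant under reflection of $z$ combined with a change of sign of $W$ and $T$. So we may assume that $J$ lies above $z_*$, and we set $t=z-z_*$. Let
\[
\Phi_\pm=k\Phi\pm\Phi',\qquad \Theta_\pm=\Theta\pm q/k .
\]
Then \eqref{eq:Airy} becomes
\begin{equation}\label{eq:X}
\Phi_\pm'=\pm k\Phi_\pm\pm\tfrac12\gamma\,(\Theta_++\Theta_-),\qquad \Theta_\pm'=\pm k\Theta_\pm-k\beta'\Phi_\mp .
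\end{equation}
With $\bX_\pm=(\Phi_\pm,\Theta_\pm)$ and $\bX=(\bX_+,\bX_-)$, we write this system as
\[
\bX'=\big(k\mathbf A(t)+\gamma(t)\mathbf K\big)\bX .
\]
Both matrices are trace free. The matrix $\mathbf A$ is bounded and depends only on $\mu$, while $\mathbf K$ is constant and $\mathbf K^2=\mathbf0$.

The change of variables from $\bY$ to $\bX$ does not involve $\lambda$. For $k\geq1$, it and its inverse are $O(k^2)$ and $O(k)$, respectively. So in the new variables \eqref{eq:poly} gives
\begin{equation}\label{eq:polyX}
\sup_J|\bX|\le Ck^5|\bX(0)|,\qquad \bX(0)\in\mathcal L(k),
\end{equation}
for both systems.

\subsubsection*{First step: fundamental matrices}
Let $k$ lie in the sector $\mathcal S=\{|k|\ge1,\ |\arg k|\le\pi/3\}$, where $|k|\le2\re k$. A function $e^{-kt}\bX(t)$ solves \eqref{eq:X} on $[0,\varepsilon]$ provided that
\begin{align*}
\Theta_+(t)&=k\int_t^\varepsilon e^{-2k(s-t)}\beta'\Phi_-\,ds,\\
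\Phi_+(t)&=-\frac12\int_t^\varepsilon e^{-2k(s-t)}\gamma\,(\Theta_++\Theta_-)\,ds,\\
\Phi_-(t)&=\Phi_-(0)-\frac12\int_0^t\gamma\,(\Theta_++\Theta_-)\,ds,\\
\Theta_-(t)&=\Theta_-(0)-k\int_0^t\beta'\Phi_+\,ds .
\end{align*}
The first two lines define $\bX_+$ in terms of $\bX_-$, with $|\Theta_+|+|k\Phi_+|\le C\sup|\bX_-|$. The last two are then a fixed point equation for $\bX_-$, whose linear part has norm at most $C\varepsilon$. We fix $\varepsilon$ small. For each value of $\bX_-(0)$ we obtain a solution that is holomorphic in $k$ and uniformly bounded in $\mathcal S$.

Solutions of the form $e^{kt}\bX(t)$, with $\bX_+(0)$ prescribed and $\bX_-(0)=\bm0$, are constructed in the same way. One exchanges the two signs and takes all integrals over $[0,t]$. Altogether, the system with $\gamma=\gamma_j$ has a fundamental matrix of the form
\[
\mathbf B_j(k,t)\begin{pmatrix}e^{kt}\mathbf I&\mathbf0\\ \mathbf0&e^{-kt}\mathbf I\end{pmatrix},\qquad \mathbf B_j(k,0)=\begin{pmatrix}\mathbf I&\mathbf R_j(k)\\ \mathbf0&\mathbf I\end{pmatrix},
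\]
with $\mathbf B_j$ bounded and holomorphic in $\mathcal S$. Since the system is trace free, $\det\mathbf B_j=1$. So $\mathbf B_j^{-1}$ is bounded too.

\subsubsection*{Second step: comparison of the two systems}
Let $k$ be real and large, and let $\bX(0)\in\mathcal L(k)$. The coefficient of the growing solutions in the $j$-th system is $\bX_+(0)-\mathbf R_j\bX_-(0)$. Estimate \eqref{eq:polyX} at $t=\varepsilon$ gives
\[
|\bX_+(0)-\mathbf R_j(k)\bX_-(0)|\le Ck^5e^{-\varepsilon k}|\bX(0)|,\qquad j=1,2 .
\]
Hence $|\bX(0)|\le C|\bX_-(0)|$. Since $\mathcal L(k)$ has dimension two, $\bX_-(0)$ takes all values in $\RR^2$. It follows that $|\mathbf R_1(k)-\mathbf R_2(k)|\le Ce^{-\varepsilon k/2}$.

The function
\[
(\mathbf R_1-\mathbf R_2)(k)\,\exp\Big(\frac\varepsilon2\Big(1+\frac i{\sqrt3}\Big)k\Big)
\]
is thus bounded on the rays $\arg k=0$ and $\arg k=\pi/3$. By the Phragm\'en--Lindel\"of theorem it is bounded between them. In particular,
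\begin{equation}\label{eq:small}
|\mathbf R_1(k)-\mathbf R_2(k)|\le C\exp\Big(-\frac{\varepsilon|k|}{2\sqrt3}\Big),\qquad \arg k=\frac\pi6 .
\end{equation}

\subsubsection*{Third step: conclusion}
Let $\mathbf T_j(k,t)$ be the fundamental matrix of the $j$-th system with $\mathbf T_j(k,0)=\mathbf I$, and put $\mathbf E=\mathbf T_1\mathbf T_2^{-1}$. This matrix is entire and of exponential type in $k$. For $k\in\mathcal S$,
\[
\mathbf E(k,t)=\mathbf B_1(k,t)\begin{pmatrix}\mathbf I&e^{2kt}(\mathbf R_2-\mathbf R_1)\\ \mathbf0&\mathbf I\end{pmatrix}\mathbf B_2(k,t)^{-1}.
\]
Let $0\le t\le\varepsilon/6$. By \eqref{eq:small}, $\mathbf E(\cdot,t)$ is bounded on the ray $\arg k=\pi/6$. System \eqref{eq:X} has real coefficients, and it is invariant under $k\mapsto-k$ combined with $(\Phi_\pm,\Theta_\pm)\mapsto(-\Phi_\mp,\Theta_\mp)$. So $\mathbf E(\cdot,t)$ is bounded on the four rays $\arg k=\pm\pi/6,\ \pm5\pi/6$. By the theorems of Phragm\'en--Lindel\"of and Liouville, it does not depend on $k$.

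Evaluating at $k=0$ and using $\mathbf K^2=\mathbf0$, we get
\[
\mathbf E(t)=\mathbf I+\Big(\int_0^t(\gamma_1-\gamma_2)\,ds\Big)\mathbf K .
\]
On the other hand,
\[
\mathbf E'=k(\mathbf{AE}-\mathbf{EA})+\gamma_1\mathbf{KE}-\gamma_2\mathbf{EK}
\]
for every $k$. Hence $\mathbf E$ commutes with $\mathbf A$ for almost every $t$. But $\mathbf{AK}-\mathbf{KA}\neq\mathbf0$, since its entry in the row of $\Phi_+$ and the column of $\Theta_-$ equals $1$. Therefore $\gamma_1=\gamma_2$ almost everywhere on $(0,\varepsilon/6)$. For fixed $\mu$, the coefficient $\gamma$ is a strictly increasing function of $\lambda$, and the lemma follows. \qed

\end{document}
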